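\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[mathscr]{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\hd}{hd}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Kos}{Kos}
\newcommand{\C}{\mathscr{C}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\FI}{\mathrm{FI}}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tK}{\widetilde{K}}

\title[Optimal homological bounds]{Optimal homological bounds for $\mathbb{N}^{\infty}$-type categories and their symmetric analogue}
\author{Claude}
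\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study representations, over any commutative ring, of a class of EI categories containing the combinatorial categories of type $\NN^{\infty}$ and the Young lattice. We give a necessary and sufficient condition for finitely presented representations to form an abelian subcategory. For every order-preserving norm we find the largest possible value of each higher homological degree when the first one is at most $n$. For the Young lattice the $s$-th value is $\sum_{i \leqslant n} \lfloor n/i \rfloor$ if $2 \leqslant s \leqslant \sqrt{4n+1}-1$, and the homology vanishes for larger $s$. We then prove the bound $n(s+2n-2)$ for $S_{\infty}$-equivariant representations of $\NN^{\infty}$, and show that its terms $ns$ and $2n^2$ are both asymptotically optimal over $\mathbb{Z}$.
\end{abstract}

\maketitle

\section{Introduction}

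Let $\NN^{\infty}$ be the lattice of finitely supported sequences of natural numbers. Its representations are the multigraded modules over a polynomial ring in countably many variables. Two constructions lead from it to further categories. Attaching automorphism groups to its elements produces, for instance, the category of finite cyclic groups and injections. Passing to orbits of the infinite symmetric group $S_{\infty}$ produces the Young lattice $\Y$.

Di, Li and Liang \cite{DLL} studied both constructions. They measured a representation $V$ by its homological degrees $\hd_s(V)$, the largest norm of an object at which the $s$-th homology of $V$ is nonzero. Their Theorems 1.1--1.3 say the following, where $\C$ is a combinatorial category of type $\NN^{\infty}$.
\begin{itemize}
\item Finitely presented $\C$-modules form an abelian category if the coefficients are a field and all automorphism groups are finite.
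\item For $\C$-modules and the sup norm, $\hd_s(V) \leqslant \max\{\hd_0(V), \hd_1(V)\}$.
\item For $\Y$-modules over a field and the sum norm, $\hd_s(V) \leqslant m(\ln m+1)$ whenever $s \geqslant 2$ and $m = \hd_{s-1}(V) > 0$.
\end{itemize}
We replace each of these by an exact statement, and then extend the third to modules on which $S_{\infty}$ really acts.

Throughout, $k$ is a nonzero commutative ring and $L$ is a distributive lattice with least element $0$ whose intervals are finite. An \emph{$L$-category} is a skeletal EI category $\C$ with underlying poset $L$ in which $G_x = \C(x,x)$ acts freely and transitively on $\C(x,y)$ from the right whenever $x \leqslant y$. It is \emph{left transitive} if $G_y$ also acts transitively on $\C(x,y)$. The lattice $L$ itself is an example, and the categories of \cite{DLL} are left transitive $\NN^{\infty}$-categories.

\begin{theorem} \label{main1}
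Let $\C$ be a left transitive $L$-category. The finitely presented $\C$-modules form an abelian subcategory if and only if
\begin{enumerate}
\item every group algebra $kG_x$ is left coherent, and
\item for every morphism $f: x \to y$, the stabilizer of $f$ in $G_y$ is finitely generated.
\end{enumerate}
If all $G_x$ are finite, this happens if and only if $k$ is coherent.
\end{theorem}

For homological degrees we drop left transitivity and allow as a \emph{norm} any order-preserving function $\| \bullet \|: L \to \NN$. With the convention $\sup \emptyset = -1$, put
\[
\Phi_s(n) = \sup \{ \|z\| \mid z \text{ is a join of elements of norm} \leqslant n \text{ and covers at least } s \text{ elements} \}.
\]

\begin{theorem} \label{main2}
Let $\C$ be an $L$-category with a norm. For $s \geqslant 2$ and $n \geqslant 0$,
\[
\max \{ \hd_s(V) \mid V \text{ is a $\C$-module with } \hd_1(V) \leqslant n \} = \Phi_s(n).
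\]
The modules presented in finite degrees form an abelian subcategory if and only if $\Phi_2(n) < \infty$ for all $n$.
\end{theorem}

For the sup norm on $\NN^{\infty}$ we obtain $\hd_1(V) \geqslant \hd_2(V) \geqslant \cdots$, and we list all sequences of homological degrees that occur (Corollary \ref{sequences}). For the Young lattice, iterating the bound of \cite{DLL} from $\hd_1(V) = n$ gives about $n(\ln n)^{s-1}$. The correct answer does not grow with $s$.

\begin{theorem} \label{main3}
Give $\Y$ the sum norm. For $n \geqslant 1$ and $s \geqslant 2$, the maximum of $\hd_s(V)$ over all $\Y$-modules with $\hd_1(V) \leqslant n$ is
\[
\sum_{i=1}^n \lfloor n/i \rfloor \qquad \text{if } s \leqslant \sqrt{4n+1} - 1.
\]
For larger $s$, every such module has $H_s(V) = 0$.
\end{theorem}

One motivation for $\Y$ in \cite{DLL} is the study of $S_{\infty}$-equivariant modules over the polynomial ring, but $\Y$ forgets how permutations act. That action is retained by the category $\W$ of finite sets with positive integer weights and injections which do not decrease weights. Its objects up to isomorphism are again the partitions. Here every nonempty partition is a join of subobjects with a single part, so joins alone give no bound. Our last theorem supplies one.

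\begin{theorem} \label{main4}
Give $\W$ the sum norm, and let $V$ be a $\W$-module with $\hd_1(V) \leqslant n$, where $n \geqslant 1$. For $s \geqslant 2$, the homology $H_s(V)$ is supported on partitions with at most $s+2n-2$ parts, each at most $n$. Hence
\[
\hd_s(V) \leqslant n(s+2n-2),
\]
and the $\W$-modules presented in finite degrees form an abelian subcategory. For every $k$ there is such a $V$ with $\hd_s(V) = ns$ for all $s$. For $k = \mathbb{Z}$ the maximum of $\hd_2(V)$ is $(2+o(1))n^2$ as $n \to \infty$.
\end{theorem}

Several ingredients come from earlier work. Over a field, it is known that higher syzygies of multigraded modules lie at joins of the degrees of relations \cite{GPW, CT1, CT2}, and that Koszul complexes compute Betti numbers over finite semilattices \cite{CGRST}. So for posets over a field the upper bound in Theorem \ref{main2} is not new. What we add is its extension to EI categories and arbitrary coefficients, and the fact that it is always attained. Our extremal modules are modelled on the generic presentations in \cite{CT1}. The sum in Theorem \ref{main3} appears as an upper bound for $s = 2$ in the proof of \cite[Corollary 5.6]{DLL}. Posets whose finitely presented representations over a field form an abelian category are characterized in \cite{KS}. Theorem \ref{main1} determines the effect of the groups and of the ring.

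The subcategories of $\W$ with bounded weights are the categories $\FI(n)$ of Yu \cite{Yu}, who developed their structure theory over $\mathbb{C}$. Syzygies of symmetric monomial ideals are described in \cite{MR}. The main step towards Theorem \ref{main4} extends the Church--Ellenberg bound \cite{CE} from $\FI$ to $\W$ with no loss in the constant. In particular the constant is independent of the number of weights, whereas the bound for $\FI^m$ in \cite{GT} depends on $m$. We follow the induction of Li \cite{Li} in the form given by Gan \cite{Gan}. The additional idea is to shift along a point of smallest weight.

Section 2 reduces the computation of homology to finite lattices. Section 3 proves Theorems \ref{main1} and \ref{main2}. Sections 4 and 5 treat $\Y$ and $\W$ respectively.

\section{Preliminaries}

\subsection{Categories of lattice type}

An EI category is one whose endomorphisms are all invertible. A \emph{subobject} of $z$ is a class of monomorphisms into $z$ modulo isomorphisms of their sources. Subobjects are ordered by factorization.

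\begin{definition}
An essentially small EI category is \emph{of lattice type} if all its morphisms are monomorphisms and the subobjects of each object $z$ form a finite lattice $L_z$.
\end{definition}

\begin{example}
An $L$-category is of lattice type. Indeed, if $\beta\alpha = \beta\alpha'$, write $\alpha' = \alpha g$. Freeness gives $g = 1$, so $\beta$ is a monomorphism. By transitivity, all morphisms $x \to z$ define the same subobject. Hence $L_z$ is the interval $[0,z]$ of $L$.
\end{example}

\subsection{Representations and their homology}

Let $\C$ be of lattice type. A \emph{$\C$-module} is a functor $V$ from $\C$ to $k$-modules, and $\supp V$ is the class of objects $x$ with $V_x \neq 0$. A module is \emph{free} if it is a direct sum of modules $P(x) = k\C(x,-)$. Let $H_0(V)_x$ be the quotient of $V_x$ by the images of all non-invertible morphisms into $x$, and let $H_s$ be the left derived functors of $H_0$. Induction on $|L_x|$ shows that $V$ is generated by its values on $\supp H_0(V)$. In particular, $H_0(V) = 0$ forces $V = 0$.

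Given an $\NN$-valued function $\| \bullet \|$ on isomorphism classes, set
\[
\hd_s(V) = \sup \{ \|x\| \mid H_s(V)_x \neq 0 \}.
\]
We call $V$ \emph{presented in finite degrees} if $\hd_0(V)$ and $\hd_1(V)$ are finite. These definitions agree with those of \cite{DLL}. The \emph{sup norm} and the \emph{sum norm} of a sequence or partition are its largest entry and the sum of its entries. An \emph{abelian subcategory} is a full additive subcategory closed under kernels and cokernels.

A \emph{cube} on a finite set $I$ is a family of $k$-modules $(M_T)_{T \subseteq I}$ with commuting maps $M_T \to M_{T \setminus \{i\}}$. Its Koszul complex $\Kos(M)$ has $\bigoplus_{|T|=s} M_T$ in degree $s$, with the usual alternating differential. For each $i \in I$ it is the cone of the map in direction $i$. It is therefore exact if all maps in some direction are isomorphisms.

Fix an object $z$ and a representative $x_u \to z$ of each $u \in L_z$. For $v \leqslant u$ there is a unique morphism $x_v \to x_u$ over $z$. Thus a $\C$-module $V$ gives an $L_z$-module $V^z: u \mapsto V_{x_u}$.

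\begin{lemma} \label{local}
Let $V$ be a $\C$-module.
\begin{enumerate}
\item $H_s(V)_{x_u} \cong H_s(V^z)_u$ for all $u \in L_z$ and $s \geqslant 0$.
\item Let $z_1, \ldots, z_m$ be the maximal proper subobjects of $z$, and put $z_T = \bigwedge_{i \in T} z_i$ and $z_{\emptyset} = z$. Then $H_s(V)_z$ is the $s$-th homology of the Koszul complex of the cube $T \mapsto (V^z)_{z_T}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The functor $V \mapsto V^z$ is exact. Morphisms $x \to x_u$ correspond bijectively to morphisms $f: x \to z$ whose class $[f]$ is at most $u$. Hence $P(x)^z \cong \bigoplus_{f: x \to z} P([f])$, so the functor preserves free modules. Up to an isomorphism of the source, the non-invertible morphisms into $x_u$ are the maps $x_v \to x_u$ with $v < u$. So the functor also commutes with $H_0$. Now apply it to a free resolution.

(2) By (1) we may assume $\C = L_z$. The Koszul complex is an exact functor of $V$ which preserves direct sums, and its zeroth homology is $H_0(V)_z$. It suffices to show that it has no higher homology for $V = P(u)$. If $u = z$, it is concentrated in degree $0$. Otherwise $u \leqslant z_i$ for some $i$, and all maps in direction $i$ are isomorphisms.
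\end{proof}

We note two consequences. Homology is unchanged by restriction of scalars. Also, pulling an $L$-module back to an $L$-category $\C$ along the projection $\C \to L$ does not change its homology.

The next computation underlies our extremal examples.

\begin{lemma} \label{circuit}
Let $I = I_1 \sqcup I_2$ with $|I_1| \geqslant 2$. Let $U$ be a $k$-module with elements $e_i$, $i \in I_1$, such that the kernel of the associated map $k^{I_1} \to U$ is spanned by $(1, \ldots, 1)$. Put $M_T = U/\langle e_i \mid i \in I_1 \setminus T \rangle$ if $T \supseteq I_2$, and $M_T = 0$ otherwise. Then the homology of $\Kos(M)$ in degree $|I_2|+2$ is $k$.
\end{lemma}

\begin{proof}
The set $I_2$ only shifts the complex by $|I_2|$, so assume that it is empty. Let $E^i_T$ be $k$ if $i \notin T$ and $0$ otherwise. Let $E_T$ be $k$ if $T = \emptyset$ and $0$ otherwise. The hypothesis gives an exact sequence of cubes
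\[
0 \to E \to \bigoplus_{i \in I} E^i \to U \to M \to 0,
\]
where $U$ denotes the constant cube. Since $|I| \geqslant 2$, each of $E^i$ and $U$ is constant in some direction, so its Koszul complex is exact. Hence $H_2(\Kos M) \cong H_0(\Kos E) = k$.
\end{proof}

\begin{lemma} \label{abelian}
Suppose that every $\C$-module presented in finite degrees has all its homological degrees finite. Then these modules form an abelian subcategory.
\end{lemma}

\begin{proof}
By the long exact sequence, if two terms of a short exact sequence have all homological degrees finite, so does the third. Let $U \to V$ be a map of modules presented in finite degrees, with image $J$ and cokernel $Q$. Then $\hd_0(J)$ is finite, and hence so are $\hd_0(Q)$ and $\hd_1(Q)$. It follows in turn that $Q$, $J$ and the kernel have all homological degrees finite.
\end{proof}

\section{Homological degrees and coherence}

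\subsection{Supports of higher homology}

Minimal resolutions need not exist over an arbitrary ring, so we argue without them.

\begin{lemma} \label{interval}
Let $V$ be a module over a finite lattice, and let $y$ be an element with $\supp H_1(V) \subseteq [0,y]$. Then $\supp H_s(V) \subseteq [0,y]$ for all $s \geqslant 1$.
\end{lemma}

\begin{proof}
Define $U$ by $U_x = V_{x \wedge y}$, and let $\varphi: U \to V$ be the natural map. The functor $V \mapsto U$ is exact and preserves direct sums. It fixes $P(u)$ for $u \leqslant y$ and kills the other $P(u)$. Applying it to a free resolution shows that $H_s(\varphi)$ identifies $H_s(U)$ with the part of $H_s(V)$ supported in $[0,y]$. In particular $H_0(\varphi)$ is injective and $H_1(\varphi)$ is surjective.

Let $K$, $J$ and $Q$ be the kernel, image and cokernel of $\varphi$. The surjection $H_0(U) \to H_0(J)$ must be bijective, so $H_0(J) \to H_0(V)$ is injective. Also $H_1(J) \to H_1(V)$ is surjective. Therefore $H_1(Q) = 0$.

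Suppose that $H_s(Q) = 0$ for all $s \geqslant 1$. Then $H_s(J) \cong H_s(V)$ for $s \geqslant 1$, so $H_1(U) \to H_1(J)$ is surjective. The exact sequence
\[
H_1(U) \to H_1(J) \to H_0(K) \to H_0(U) \to H_0(J)
\]
gives $H_0(K) = 0$, and so $K = 0$. Thus $H_s(U) \cong H_s(V)$ for $s \geqslant 1$, which is the conclusion of the lemma.

It remains to prove that any module $V$ with $H_1(V) = 0$ has $H_s(V) = 0$ for all $s \geqslant 1$. We use induction on $|\supp V|$. If $V \neq 0$, apply the construction above with $y$ minimal in $\supp V$. Then $H_1(Q) = 0$ and $\supp Q \subseteq \supp V \setminus \{y\}$, so $Q$ has no higher homology by induction. By the preceding paragraph, $H_s(V)$ is supported in $[0,y]$ for $s \geqslant 1$. But $V$ vanishes strictly below $y$, so its Koszul complex at any $x \leqslant y$ is concentrated in degree $0$.
\end{proof}

\begin{proposition} \label{support}
Let $\C$ be of lattice type, let $1 \leqslant r < s$, and suppose that $H_s(V)_z \neq 0$. Then $z$ has at least $s$ maximal proper subobjects, and $z$ is the join in $L_z$ of the subobjects $u$ with $H_r(V)_{x_u} \neq 0$. In particular, $H_1(V) = 0$ implies $H_s(V) = 0$ for all $s \geqslant 1$.
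\end{proposition}

\begin{proof}
The first assertion follows from Lemma \ref{local}(2). For the second, we may assume $\C = L_z$ by Lemma \ref{local}(1). Let $V'$ be an $(r-1)$-st syzygy of $V$, so that $H_i(V') \cong H_{i+r-1}(V)$ for $i \geqslant 1$. Apply Lemma \ref{interval} to $V'$ and the join $y$ of $\supp H_r(V)$. It gives $z \leqslant y$. Finally, this join cannot be empty, because $z$ has a proper subobject.
\end{proof}

\subsection{The optimal bound}

\begin{proof}[Proof of Theorem \ref{main2}]
Proposition \ref{support} with $r = 1$ shows that $\hd_1(V) \leqslant n$ implies $\hd_s(V) \leqslant \Phi_s(n)$.

Conversely, let $z$ be a join of elements of norm at most $n$, and let $z_1, \ldots, z_m$ be the elements it covers, where $m \geqslant s$. For each $i$, the set
\[
\{ x \leqslant z \mid x \not\leqslant z_i \} = \{ x \leqslant z \mid x \vee z_i = z \}
\]
is closed under meets by distributivity. Let $j_i$ be its least element. The set contains $z_l$ for every $l \neq i$, so $j_i \leqslant z_T$ if and only if $i \notin T$. The set also contains one of the elements of norm at most $n$ whose join is $z$. Hence $\|j_i\| \leqslant n$.

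Write $\{1, \ldots, m\} = I_1 \sqcup I_2$ with $|I_2| = s-2$. Let $U = k^{I_1}/k(1, \ldots, 1)$, and let $e_i$ be the images of the basis vectors. The constant $L$-module $U$ is a direct sum of copies of $P(0)$. Let $V$ be its quotient by the submodule generated by $e_i$ at $j_i$ for $i \in I_1$, and by all of $U$ at $j_i$ for $i \in I_2$. Then $H_1(V)$ is supported on the $j_i$, so $\hd_1(V) \leqslant n$. The cube of $V$ at $z$ is the cube of Lemma \ref{circuit}, so $H_s(V)_z \cong k$. Pull $V$ back to $\C$ and take the direct sum over all admissible $z$. The resulting module is generated at $0$, and has $\hd_1 \leqslant n$ and $\hd_s = \Phi_s(n)$.

If $\Phi_2$ takes only finite values, so does $\Phi_s \leqslant \Phi_2$, and Lemma \ref{abelian} applies. If $\Phi_2(n) = \infty$, let $V$ be the module just constructed for $s = 2$. Choose a surjection $F \to V$ with $F$ a direct sum of copies of $P(0)$. Both $F$ and $V$ are presented in finite degrees, but the kernel has $\hd_1 = \hd_2(V) = \infty$.
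\end{proof}

\begin{corollary} \label{sequences}
Let $\C$ be an $\NN^{\infty}$-category with the sup norm. A sequence $(d_s)_{s \geqslant 0}$ in $\NN \cup \{-1, \infty\}$ is the sequence of homological degrees of a nonzero $\C$-module if and only if
\[
d_0 \geqslant 0, \qquad d_1 \geqslant d_2 \geqslant d_3 \geqslant \cdots, \qquad d_s \neq 0 \text{ for } s \geqslant 1.
\]
\end{corollary}

\begin{proof}
The sup norm of a join is the maximum of the sup norms. So Proposition \ref{support} with $r = s-1$ gives monotonicity. By Lemma \ref{local}, higher homology vanishes at $0$.

Conversely, regard $k[X_1, X_2, \ldots]/(X_1^n, \ldots, X_s^n)$ as an $\NN^{\infty}$-module, and let $V(s,n)$ be its pullback to $\C$. The Koszul resolution of the regular sequence $X_1^n, \ldots, X_s^n$ shows that its homological degrees are $0, n, \ldots, n, -1, -1, \ldots$, with $n$ occurring $s$ times. Take the direct sum of all $V(s,n)$ with $s \geqslant 1$ and $1 \leqslant n \leqslant d_s$, and of all $P((n,0,0,\ldots))$ with $0 \leqslant n \leqslant d_0$.
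\end{proof}

\begin{remark}
The inequalities $\hd_1 \geqslant \hd_2 \geqslant \cdots$ hold in any category of lattice type in which the norm of a nonempty join is at most the maximum of the norms. An example outside the scope of \cite{DLL} is the category of all finite abelian groups and injections, where $\|A\|$ is the largest $e$ such that $p^e$ divides the exponent of $A$ for some prime $p$.
\end{remark}

\subsection{Finitely presented modules}

\begin{proof}[Proof of Theorem \ref{main1}]
As for coherent rings, the finitely presented modules form an abelian subcategory if and only if every map between finitely generated free modules has a finitely generated kernel.

Let $f: x \to y$ have stabilizer $N \leqslant G_y$. By left transitivity, $k\C(x,y) \cong k[G_y/N]$. The kernel $\mathfrak{a}$ of $kG_y \to k[G_y/N]$ is the left ideal generated by the elements $g-1$ with $g \in N$. A family of these elements generates $\mathfrak{a}$ exactly when the subgroup $N'$ generated by the corresponding $g$ makes $k[G_y/N'] \to k[G_y/N]$ bijective, that is, when $N' = N$. So $\mathfrak{a}$ is finitely generated if and only if $N$ is.

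For necessity, note that a finitely generated submodule of $P(y)^a$ is supported on objects $\geqslant y$. Its value at $y$ is therefore a finitely generated $kG_y$-module. Applying this to the kernels of all maps $P(y)^a \to P(y)$ gives (1). Applying it to the kernel of the map $P(y) \to P(x)$ induced by $f$ gives (2).

For sufficiency, let $K$ be the kernel of a map $F \to F'$ between finite direct sums of modules $P(x)$, with $x$ in a finite set $X$. Given $z$, let $z'$ be the join of $\{x \in X \mid x \leqslant z\}$, and choose a morphism $z' \to z$. For $x \in X$, the induced map $\C(x,z') \to \C(x,z)$ is bijective: either both sets are empty, or it is an equivariant map of free transitive $G_x$-sets. Hence $K_{z'} \to K_z$ is an isomorphism. So $K$ is generated by its values at the finitely many joins $y$ of subsets of $X$. By (2), $F_y$ and $F'_y$ are finitely presented over $kG_y$. By (1), $K_y$ is then finitely generated.

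Finally, let $G$ be finite. If $k$ is coherent, a finitely generated left ideal of $kG$ is finitely presented over $k$, and hence over $kG$. Conversely, let $kG$ be left coherent and let $M$ be the kernel of a map $k^a \to k$. Then $kG \otimes_k M$ is finitely generated over $kG$, so its module of coinvariants $M$ is finitely generated over $k$.
\end{proof}

\section{The Young lattice}

We identify a partition $\lambda$ with its diagram $\{(i,j) \mid 1 \leqslant j \leqslant \lambda_i\}$. Joins in $\Y$ are unions. The elements covered by $\lambda$ correspond to its removable corners, and there is one corner for each distinct part. For $n \geqslant 1$ put
\[
\Lambda_n = \{ (i,j) \mid ij \leqslant n \}, \qquad c(n) = \lfloor \sqrt{4n+1} \rfloor - 1.
\]

\begin{lemma} \label{corners}
Every partition contained in $\Lambda_n$ has at most $c(n)$ corners, and $\Lambda_n$ has exactly $c(n)$.
\end{lemma}

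\begin{proof}
Squares are congruent to $0$ or $1$ modulo $4$. Hence $c(n)$ is the largest $m$ with $\lfloor (m+1)^2/4 \rfloor \leqslant n$. If $\lambda \subseteq \Lambda_n$ has $m$ distinct parts, then $\lambda_i \geqslant m+1-i$ for $i \leqslant m$. Thus $i(m+1-i) \leqslant n$ for all such $i$, and $m \leqslant c(n)$.

Let $b \geqslant 0$ be maximal with $b(b+1) \leqslant n$. Then $c(n) = 2b+1$ if $(b+1)^2 \leqslant n$, and $c(n) = 2b$ otherwise. For $1 \leqslant i \leqslant b$ we have $n/i - n/(i+1) \geqslant 1$ and $\lfloor n/i \rfloor > i$. So $(i, \lfloor n/i \rfloor)$ is a corner of $\Lambda_n$ strictly above the diagonal. Reflection gives $b$ more corners. If $(b+1)^2 \leqslant n$, then $(b+1,b+1)$ is a further corner, since $(b+1)(b+2) > n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
A diagram containing $(i,j)$ contains the $i \times j$ rectangle, and every diagram is a union of such rectangles. So the joins of partitions of size at most $n$ are exactly the partitions contained in $\Lambda_n$. By Lemma \ref{corners}, $\Phi_s(n) = |\Lambda_n| = \sum_{i \leqslant n} \lfloor n/i \rfloor$ for $2 \leqslant s \leqslant c(n)$, and $\Phi_s(n) = -1$ for $s > c(n)$. Now apply Theorem \ref{main2}.
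\end{proof}

\section{Symmetric representations of $\NN^{\infty}$}

An object of $\W$ is a pair $x = (S,w)$, where $S$ is a finite set and $w: S \to \{1, 2, \ldots\}$. A morphism $(S,w) \to (S',w')$ is an injection $f$ with $w(i) \leqslant w'(f(i))$ for all $i$. We write $\ell(x) = |S|$ for the \emph{length} and $|x| = \sum_i w(i)$ for the sum norm. For $T \subseteq S$, we write $x \setminus T$ for the object with the points of $T$ deleted. The object $(n^m)$ has $m$ points of weight $n$.

The subobjects of $x$ are the functions $S \to \NN$ bounded by $w$, with points of weight $0$ discarded. Thus $\W$ is of lattice type. Joins are pointwise maxima, and the maximal proper subobjects are obtained by lowering one weight by $1$.

A $\W$-module amounts to an $\NN^{\infty}$-graded $k[X_1, X_2, \ldots]$-module $M$ with a compatible $S_{\infty}$-action, such that a permutation fixing the support of a degree $\mathbf{x}$ pointwise acts trivially on $M_{\mathbf{x}}$. Here $M_{\mathbf{x}}$ is the value on the support of $\mathbf{x}$, weighted by $\mathbf{x}$. Examples include symmetric monomial ideals, their quotient rings, and the pullbacks of all $\Y$-modules and $\FI$-modules.

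\subsection{Bounds for the length}

For $x = (S,w)$, let $\tK(V)_x$ be the Koszul complex of the cube $T \mapsto V_{x \setminus T}$ on $S$, and let $\tH_s(V)_x$ be its homology. This cube deletes points, whereas the cube of Lemma \ref{local} lowers their weights. The functor $\tK(-)_x$ is exact. The module $\tH_0(V)$ is the quotient of $V$ by the images of all non-bijective morphisms.

The cube of $P(y)$ at $x$ is a direct sum indexed by the morphisms $f: y \to x$. The summand of $f$ is constant in the direction of any point outside the image of $f$. If there is no such point, it is concentrated at $T = \emptyset$. So $\tH_s(P(y)) = 0$ for $s \geqslant 1$, and $\tH_0(P(y))_x$ has the bijective morphisms $y \to x$ as a basis. It follows that the $\tH_s$ are the left derived functors of $\tH_0$. It also follows that $\tH_0(V)$ vanishes in lengths greater than $b$ if $V$ is generated in lengths at most $b$.

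\begin{lemma} \label{comparison}
If $\tH_r(V)$ vanishes on all objects of length $m$ for every $r \leqslant s$, then so does $H_s(V)$.
\end{lemma}

\begin{proof}
Let $\W_m$ be the full subcategory of objects of length $m$. Let $F_{\bullet} \to V$ be a free resolution, and let $E_{\bullet}$ be the restriction of $\tH_0(F_{\bullet})$ to $\W_m$. By the description above, $E_{\bullet}$ is a complex of free $\W_m$-modules. By hypothesis it is exact in degrees at most $s$, and so it is split exact in those degrees. It therefore remains exact there after applying the functor $H_0$ of $\W_m$. The resulting complex is the restriction of $H_0(F_{\bullet})$ to $\W_m$.
\end{proof}

For $j \geqslant 1$, define an exact functor $\Sigma_j$ by $(\Sigma_j V)_x = V_{x \sqcup \ast_j}$, where $\ast_j$ is a new point of weight $j$. Let $K_jV$ and $D_jV$ be the kernel and cokernel of the natural map $V \to \Sigma_j V$. For $y = (S,w)$, sort the morphisms $y \to x \sqcup \ast_j$ by the preimage of $\ast_j$. This gives
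\begin{equation} \label{shift}
K_j P(y) = 0, \qquad D_j P(y) \cong \bigoplus_{i \in S,\ w(i) \leqslant j} P(y \setminus \{i\}).
\end{equation}

Call an object \emph{$j$-heavy} if all its weights are at least $j$.

\begin{lemma} \label{heavy}
If $y$ is $j$-heavy, then $\tH_0(K_jV)_y = (K_jV)_y$.
\end{lemma}

\begin{proof}
For each point $i$ of $y$, the inclusion $y \setminus \{i\} \to y$ factors through $(y \setminus \{i\}) \sqcup \ast_j$, by sending $\ast_j$ to $i$. So it annihilates $(K_jV)_{y \setminus \{i\}}$.
\end{proof}

We say that $V$ is \emph{$(a,b)$-presented} if there is an exact sequence $0 \to R \to F \to V \to 0$ in which $F$ is free on objects of length at most $a$ and $R$ is generated in lengths at most $b$. No condition is placed on the weights.

\begin{proposition} \label{length}
Let $0 \leqslant a \leqslant b$ and $s \geqslant 1$, and let $V$ be $(a,b)$-presented. Then
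\[
\tH_s(V)_x = 0 = H_s(V)_x \qquad \text{whenever } \ell(x) \geqslant s+a+b.
\]
\end{proposition}

\begin{proof}
Since $\tH_0(V)$ vanishes in lengths greater than $a$, Lemma \ref{comparison} reduces us to the assertion about $\tH_s$. We prove it by induction on $a$, for all $b$, $s$ and $V$ at once.

Fix any $j \geqslant 1$. The snake lemma and \eqref{shift} give an exact sequence
\[
0 \to K_jV \to D_jR \to D_jF \to D_jV \to 0.
\]
The functor $D_j$ is right exact and preserves direct sums. So by \eqref{shift}, $D_jF$ is free on objects of length at most $a-1$, and $D_jR$ is generated in lengths at most $b-1$. Hence $D_jV = 0$ if $a = 0$, and $D_jV$ is $(a-1,b-1)$-presented otherwise. In both cases, using induction in the second,
\begin{equation} \label{induction}
\tH_r(D_jV)_y = 0 \qquad \text{for } r \geqslant 1 \text{ and } \ell(y) \geqslant r+a+b-2.
\end{equation}
Let $J$ be the image of $D_jR \to D_jF$. Since $D_jF$ is free, $\tH_1(J) \cong \tH_2(D_jV)$. We obtain an exact sequence
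\[
\tH_2(D_jV)_y \to \tH_0(K_jV)_y \to \tH_0(D_jR)_y,
\]
whose outer terms vanish when $\ell(y) \geqslant a+b$. By Lemma \ref{heavy},
\begin{equation} \label{torsion}
(K_jV)_y = 0 \qquad \text{if $y$ is $j$-heavy and } \ell(y) \geqslant a+b.
\end{equation}

Now let $\ell(x) \geqslant s+a+b$. Choose a point of $x$ of smallest weight, and call that weight $j$. Then $x = y \sqcup \ast_j$, where $y$ is $j$-heavy and $\ell(y) \geqslant s+a+b-1$. The complex $\tK(V)_x$ is the cone of $\tK(V)_y \to \tK(\Sigma_jV)_y$. This map has kernel $\tK(K_jV)_y$ and cokernel $\tK(D_jV)_y$, so there is an exact sequence
\[
\tH_{s-1}(K_jV)_y \to \tH_s(V)_x \to \tH_s(D_jV)_y.
\]
The right term vanishes by \eqref{induction}. The left term is a subquotient of $\bigoplus_{|T|=s-1} (K_jV)_{y \setminus T}$. Each $y \setminus T$ in this sum is $j$-heavy of length at least $a+b$, so the left term vanishes by \eqref{torsion}.
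\end{proof}

For a module pulled back from $\FI$, the groups $\tH_s$ are its $\FI$-homology. In that case the proposition is the bound of \cite{CE}.

\subsection{Bounds for the sum norm}

The first step in the next proof is the analogue of a reduction used by Li and Yu \cite{LY} for $\FI$-modules.

\begin{proposition} \label{rectangle}
Let $n \geqslant 1$ and $s \geqslant 2$, and let $V$ be a $\W$-module with $\hd_1(V) \leqslant n$. If $H_s(V)_x \neq 0$, then $\ell(x) \leqslant s+2n-2$ and every weight of $x$ is at most $n$.
\end{proposition}

\begin{proof}
Let $V'$ be the submodule generated by the $V_y$ with $|y| \leqslant n-1$, and put $Q = V/V'$. If $|y| \leqslant n$, then $Q$ vanishes on all proper subobjects of $y$, so $H_1(Q)_y = 0$ by Lemma \ref{local}. If $|y| > n$, then the outer terms of the exact sequence
\[
H_1(V)_y \to H_1(Q)_y \to H_0(V')_y
\]
vanish. Thus $H_1(Q) = 0$, and $Q$ has no higher homology by Proposition \ref{support}. Consequently $H_r(V') \cong H_r(V)$ for all $r \geqslant 1$.

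Choose an exact sequence $0 \to R \to F \to V' \to 0$ with $F$ free on objects of norm at most $n-1$. The exact sequence $H_1(V') \to H_0(R) \to H_0(F)$ shows that $R$ is generated in norms at most $n$. Since $\ell(y) \leqslant |y|$, the module $V'$ is $(n-1,n)$-presented. Proposition \ref{length} now gives $\ell(x) \leqslant s+2n-2$.

By Proposition \ref{support}, $x$ is a join of subobjects of norm at most $n$. Joins are pointwise maxima, so every weight of $x$ is at most $n$.
\end{proof}

\subsection{Sharpness}

We use Wilson's rank formula \cite[Theorem 1]{Wi}. Let $t \leqslant \min\{r, v-r\}$. In characteristic $p$, the inclusion matrix of $t$-subsets versus $r$-subsets of a $v$-element set has rank
\[
\sum_i \left( \binom{v}{i} - \binom{v}{i-1} \right),
\]
where the sum runs over those $0 \leqslant i \leqslant t$ for which $p$ does not divide $\binom{r-i}{t-i}$.

\begin{proposition} \label{sharp}
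Let $n \geqslant 1$. There are $\W$-modules $V$, presented in finite degrees and with $\hd_1(V) \leqslant n$, having each of the following properties.
\begin{enumerate}
\item $H_s(V)$ is nonzero at $(n^s)$, and $\hd_s(V) = ns$, for all $s \geqslant 0$.
\item $H_2(V)$ is nonzero at $(n^n)$, provided that $n \geqslant 2$.
\item $H_2(V)$ is nonzero at $(n^{2p})$, provided that $p < n$ is a prime and $k$ has a residue field of characteristic $p$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $V_x = k$ if all weights of $x$ are less than $n$, and $V_x = 0$ otherwise. This is the quotient of $P(\emptyset)$ by the submodule generated at $(n^1)$. Consider its cube at $x$ from Lemma \ref{local}. The cube is zero if some weight exceeds $n$. It is constant in some direction if some weight is less than $n$. If $x = (n^s)$, its only nonzero term is $k$ in degree $s$.

(2) For $x = (S,w)$, let $V_x$ be generated by symbols $e_i$, $i \in S$. Impose the relations $e_i = 0$ for $w(i) \geqslant n$, and $\sum_{i \in B} e_i = 0$ for every $n$-subset $B \subseteq S$. Then $V$ is the quotient of $P((1^1))$ by a submodule generated at $(n^1)$ and $(1^n)$, so $\hd_1(V) \leqslant n$. Its cube at $(n^n)$ is that of Lemma \ref{circuit}, with $U = k^n/k(1, \ldots, 1)$ and $I_2 = \emptyset$.

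(3) Homology is unchanged by restriction of scalars, so assume that $k$ is a field of characteristic $p$. For $x = (S,w)$, let $V_x$ be generated by symbols $e_i$ for $i \in S$ and $f_A$ for $p$-subsets $A \subseteq S$. Impose the relations $e_i = 0$ for $w(i) \geqslant n$, and
\begin{equation} \label{relation}
\sum_{i \in B} e_i = \sum_{A \subset B,\ |A| = p} f_A \qquad \text{for every $(p+1)$-subset } B \subseteq S.
\end{equation}
Then $V$ is a quotient of $P((1^1)) \oplus P((1^p))$. The kernel is generated at $(n^1)$, at $(1^{p+1})$, and at $(1^p)$, where one imposes that $f_A$ is independent of an ordering of $A$. Hence $\hd_1(V) \leqslant n$.

Let $|S| = 2p$, and let $U$ be the space generated by the $e_i$ and $f_A$ subject only to \eqref{relation}. The cube of $V$ at $(n^{2p})$ is $T \mapsto U/\langle e_i \mid i \notin T \rangle$. By Lemma \ref{circuit}, it suffices to show that the linear relations among the $e_i$ in $U$ are exactly the multiples of $\sum_i e_i$.

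We have $\sum_i c_i e_i = 0$ in $U$ if and only if there are scalars $\gamma_B$ with
\[
\sum_{B \supset A} \gamma_B = 0 \quad \text{for all } A, \qquad c_i = \sum_{B \ni i} \gamma_B \quad \text{for all } i.
\]
After taking complements, the matrix of the first system is the inclusion matrix with $(t,r,v) = (p-1,p,2p)$. Here $\binom{r-i}{t-i} = p-i$, which is divisible by $p$ only for $i = 0$. By Wilson's formula the rank is $\binom{2p}{p-1} - 1$. There are $\binom{2p}{p-1}$ unknowns, so the solution space has dimension one. Each $A$ lies in exactly $p$ sets $B$, so the solutions are the constant families $\gamma_B = \gamma$. For these,
\[
c_i = \binom{2p-1}{p} \gamma = \gamma \prod_{l=1}^{p-1} \frac{p+l}{l} = \gamma
\]
for every $i$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
Proposition \ref{rectangle} gives the assertion on supports and the bound. Lemma \ref{abelian} then shows that the subcategory is abelian. Proposition \ref{sharp}(1) provides the module with $\hd_s(V) = ns$. For $k = \mathbb{Z}$ and $n \geqslant 3$, let $p$ be the largest prime less than $n$. By Propositions \ref{rectangle} and \ref{sharp}(3), the maximum of $\hd_2(V)$ lies between $2pn$ and $2n^2$. The prime number theorem gives $p/n \to 1$.
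\end{proof}

\begin{remark}
By Proposition \ref{sharp}(2), the maximum of $\hd_2$ for $\W$-modules lies between $n^2$ and $2n^2$ over every $k$ when $n \geqslant 2$. For $\Y$-modules it is asymptotic to $n \ln n$. So retaining the action of $S_{\infty}$ changes the order of growth. We have not determined the exact maximum for $\W$.
\end{remark}

\end{document}
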